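\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\NN}{{}^{\N}\N}
\newcommand{\Cantor}{{}^{\N}\{0,1\}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Tau}{\mathrm T}
\newcommand{\sone}{\mathsf S_1}
\newcommand{\sfin}{\mathsf S_{fin}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\rb}{\mathfrak{rb}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\restriction}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
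\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The additivity of Rothberger's property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study unions of sets of reals with Rothberger's property. The additivity
number of this property lies between $\add(\cN)$ and $\cov(\cM)$, and it was an
open problem whether it can exceed $\add(\cN)$. We prove that it can. In fact,
these three cardinals can take any uncountable regular values in the permitted
order, and in one model the additivity number differs from every cardinal in
Cicho\'n's diagram.

We also show that Martin's Axiom for $\sigma$-centered posets, with a large
continuum, is consistent with the real line being a union of $\aleph_1$
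Rothberger sets. It follows that the $\ft$-additivity of $\sone(\Tau,\Gamma)$
does not extend to $\sone(\Tau,\cO)$.
\end{abstract}

\keywords{Rothberger property, Menger property, additivity number, strong
measure zero, $\tau$-cover, selection principles}
\subjclass{03E17, 03E35, 54D20}

\maketitle

\section{Introduction}

\subsection{Selection principles}
Let $X$ be a set of reals, and let $\mathfrak U$ and $\mathfrak V$ be
collections of covers of $X$. We say that $X$ satisfies
$\sone(\mathfrak U,\mathfrak V)$ if, given $\cU_0,\cU_1,\dots\in\mathfrak U$,
one can pick $U_n\in\cU_n$ so that $\{U_n:n\in\N\}\in\mathfrak V$. Allowing
finitely many picks from each $\cU_n$ gives $\sfin(\mathfrak U,\mathfrak V)$.
We use the following collections of countable covers.
\begin{itemize}
\item[$\cO$:] The open covers.
\item[$\cB$:] The Borel covers.
\item[$\Gamma$:] The infinite open covers in which every point misses only
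finitely many members.
\item[$\Tau$:] The open $\tau$-covers. Here every point lies in infinitely many
members, and the quasiordering ``$x\in U$ implies $y\in U$ for all but finitely
many members $U$'' is linear.
\end{itemize}
The Borel versions of the last two are $\cB_\Gamma$ and $\cB_\Tau$.

The property $\sone(\cO,\cO)$ is \emph{Rothberger's}, and $\sfin(\cO,\cO)$ is
\emph{Menger's}. Rothberger sets have strong measure zero, and
\[
\sone(\cO,\cO)\subseteq\sone(\Tau,\cO)\subseteq\sone(\Gamma,\cO).
\]
The Cantor space does not satisfy $\sone(\Gamma,\cO)$ \cite{coc2}.

In the Rothberger and Menger properties, their Borel versions, and the
definition of strong measure zero, one may require that every point be covered
at infinitely many indices. To see this, split the indices into infinitely many
infinite sets. We use this without further comment.

\subsection{Additivity numbers}
For a class $\mathcal J$ of sets of reals, $\add(\mathcal J)$ is the least
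number of members of $\mathcal J$ whose union is not in $\mathcal J$, and
$\cov(\mathcal J)$ is the least number needed to cover $\R$. The null, meager
and strong measure zero ideals are $\cN$, $\cM$ and $\SN$. For the cardinals
$\fp\le\ft\le\fb\le\fc$ and Cicho\'n's diagram, see \cite{BJ,Blass}.

Carlson \cite{Carlson} proved that $\add(\cN)\le\add(\SN)$, and his argument
also applies to Rothberger's property \cite{BJborel}. The least size of a
non-Rothberger set is $\cov(\cM)$ \cite{FM}. Thus
\begin{equation}\label{bounds}
\add(\cN)\le\add(\sone(\cO,\cO))\le\cov(\cM).
\end{equation}
The following problem is due to Tsaban (see \cite{AddQuad,OPIT}). As far as we
know, it has remained open.

\begin{prob}\label{mainprob}
Is it consistent that $\add(\cN)<\add(\sone(\cO,\cO))$?
\end{prob}

The closest earlier results concern two neighboring properties. For strong
measure zero, Goldstern, Judah and Shelah \cite{GJS} obtained
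$\add(\cN)<\add(\SN)$. Their model has $\cov(\cM)=\aleph_1$, so all three
cardinals in \eqref{bounds} are equal there. For recent work on the invariants
of $\SN$, see \cite{BCM}. For the Gerlits--Nagy property $(*)$, which is
stronger than Rothberger's, Tsaban and Zdomskyy \cite{TZ} proved that the
additivity number is $\add(\cM)$. This suggests trying to prove that
$\add(\cM)\le\add(\sone(\cO,\cO))$.

We answer Problem \ref{mainprob} positively, and show that the last inequality
is not provable.

\begin{thm}\label{main}
Let $\aleph_1\le\kappa\le\lambda\le\mu$ be regular cardinals with
$\mu^{<\mu}=\mu$. There is a ccc forcing extension in which
\begin{enumerate}
\item $\add(\cN)=\cov(\cN)=\kappa$;
\item $\add(\sone(\cO,\cO))=\add(\SN)=\lambda$, and $\R$ is a union of
$\lambda$ Rothberger sets;
\item $\fp=\fc=\mu$.
\end{enumerate}
\end{thm}

\subsection{The method}
The proof of our lower bound resembles the scheme used in \cite{tower} to compute the additivity of
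$\sone(\cB_\Tau,\cB_\Gamma)$. There, covers are translated into combinatorial
objects, and the principle is factored into a selection step and a thinning
step. The first step is controlled by $\fb$. The second is controlled by $\ft$,
through the linear quasiordering of a $\tau$-cover. The additivity is then at
least the minimum of the two cardinals.

Rothberger's property factors in a similar way. The selection step is Menger's
property, again controlled by $\fb$, and it reduces each cover to a finite
subfamily. The thinning step reduces the finite subfamilies to single sets. It
is controlled by a new cardinal $\rb$, which takes the place of $\ft$.

For the thinning step we intersect members of many different covers, and decide
only later which of them to keep. This device is Carlson's \cite{Carlson}, and
Pawlikowski \cite{PawGame} used it after a Menger selection. The new point is to
make the \emph{number} of intersected sets depend, as in Schreier families, on
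the first few indices used and on the sizes of the finite subfamilies there.
The resulting combinatorial problem can be solved by a forcing which is so
nearly $\sigma$-centered that it keeps $\cov(\cN)$ small.

\bigskip

The paper has two parts. Part 1, which is Section 2, introduces $\rb$ and proves
the lower bound in ZFC. Part 2 contains the consistency results. In Section 3 we
increase $\rb$ without increasing $\cov(\cN)$. In Section 4 we cover the Cantor
space by few Rothberger sets. In Section 5 we combine the two constructions.

\part{A combinatorial lower bound}

\section{Rich blocks}

\subsection{The combinatorial structure}
Fix $h\in\NN$ with positive values. An \emph{$h$-block} is a finite partial
function $\sigma$ from $\N$ to $\N$ such that $\sigma(n)<h(n)$ for all
$n\in\dom\sigma$. Let
\[
\nu(n)=\prod_{j\le n}(h(j)+1).
\]
This is the number of $h$-blocks with domain contained in $\{0,\dots,n\}$. The
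function $\nu$ is strictly increasing.

\begin{definition}
Let $l\in\N$. An $h$-block $\sigma$ is \emph{$l$-rich} if:
\begin{enumerate}
\item $\dom\sigma$ has at least $(l+1)^2$ elements, all of them $\ge l$. The
first $(l+1)^2$ elements form the \emph{head} of $\sigma$.
\item $|\sigma|>8^{\nu(n)}$, where $n$ is the last element of the head.
\end{enumerate}
A \emph{rich sequence} for $h$ is a sequence $\langle\sigma_l:l\in\N\rangle$ of
$h$-blocks in which each $\sigma_l$ is $l$-rich.
\end{definition}

Every infinite partial function which is pointwise below $h$ has an $l$-rich
restriction: take enough of its initial values at arguments $\ge l$.

\begin{definition}
A partial or total function $g$ \emph{meets} a block $\sigma$ if
$g(n)=\sigma(n)$ for some $n$. It \emph{traces} a rich sequence
$\langle\sigma_l:l\in\N\rangle$ if it meets all but finitely many $\sigma_l$.

$\rb$ is the least cardinality of a family of rich sequences, all for the same
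$h$, such that no single $g\in\NN$ traces all of them.
\end{definition}

If $h$ is constantly $2$, then for each $g$ there is a rich sequence none of
whose blocks is met by $g$. Thus $\rb$ is well defined, and $\rb\le\fc$.

The next lemma translates between covers and blocks.

\begin{lem}\label{translate}
Let $U^n_a$, for $n,a\in\N$, be subsets of $X$. Assume that each $x\in X$
belongs to $\bigcup_{a<h(n)}U^n_a$ for infinitely many $n$. For an $h$-block
$\sigma$, put
\[
U_\sigma=\bigcap_{n\in\dom\sigma}U^n_{\sigma(n)}.
\]
\begin{enumerate}
\item For each $l$, the family $\{U_\sigma:\sigma\text{ is $l$-rich}\}$ covers
$X$.
\item If $g\in\NN$ traces the rich sequence $\langle\sigma_l:l\in\N\rangle$, and
$x\in U_{\sigma_l}$ for infinitely many $l$, then $x\in U^n_{g(n)}$ for
infinitely many $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $x\in X$ there is an infinite partial function $f$ below $h$ such that
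$x\in U^n_{f(n)}$ for all $n\in\dom f$. Take an $l$-rich restriction of $f$.

(2) If $g$ meets $\sigma_l$ at $n$, then $n\ge l$ and
$U_{\sigma_l}\subseteq U^n_{g(n)}$.
\end{proof}

\subsection{Unions of Rothberger sets}

\begin{thm}\label{factor}
Assume that $X$ satisfies $\sfin(\cO,\cO)$ and is a union of fewer than $\rb$
sets satisfying $\sone(\cO,\cO)$. Then $X$ satisfies $\sone(\cO,\cO)$. The same
holds with $\cB$ in place of $\cO$.
\end{thm}
\begin{proof}
Write $X=\bigcup_{i\in I}X_i$, where $|I|<\rb$ and each $X_i$ satisfies
$\sone(\cO,\cO)$. Let $\cU_n=\{U^n_a:a\in\N\}$, $n\in\N$, be open covers of $X$.
Menger's property provides a function $h$ as in Lemma \ref{translate}.

Fix $i\in I$, and apply Rothberger's property of $X_i$ to the covers in Lemma
\ref{translate}(1). We obtain a rich sequence $\langle\sigma^i_l:l\in\N\rangle$
such that each point of $X_i$ lies in $U_{\sigma^i_l}$ for infinitely many $l$.

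As $|I|<\rb$, some $g\in\NN$ traces all of these sequences. By Lemma
\ref{translate}(2), $\{U^n_{g(n)}:n\in\N\}$ covers $X$. The argument for Borel
covers is the same.
\end{proof}

\begin{cor}\label{lower}
Both $\add(\sone(\cO,\cO))$ and $\add(\sone(\cB,\cB))$ are at least
$\min\{\fb,\rb\}$.
\end{cor}
\begin{proof}
By Theorem \ref{factor}, it suffices to see that a union of fewer than $\fb$
Rothberger sets $X_i$ is Menger. Given covers $\{U^n_a:a\in\N\}$ of the union,
choose $f_i\in\NN$ such that each point of $X_i$ lies in infinitely many of the
sets $U^n_{f_i(n)}$. Take $h$ eventually above every $f_i$. Then the sets
$U^n_a$ with $a<h(n)$ cover the union. This also works for Borel covers.
\end{proof}

\subsection{Strong measure zero}
Here compactness replaces the selection step.

\begin{prop}\label{smz}
$\rb\le\add(\SN)$.
\end{prop}
\begin{proof}
As $\SN$ is a translation invariant $\sigma$-ideal, it suffices to consider
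strong measure zero sets $X_i\subseteq[0,1]$, $i\in I$, with $|I|<\rb$. Let
$\varepsilon_n>0$, $n\in\N$, be given. For each $n$, cover $[0,1]$ by relatively
open intervals $U^n_a$, $a<h(n)$, of length less than $\varepsilon_n$. Put
$U^n_a=\emptyset$ for $a\ge h(n)$.

Let $\delta_l$ be a Lebesgue number of the $l$th cover in Lemma
\ref{translate}(1). For each $i$ there are intervals of lengths less than
$\delta_l$, $l\in\N$, covering each point of $X_i$ infinitely often. Hence there
is a rich sequence $\langle\sigma^i_l:l\in\N\rangle$ such that the sets
$U_{\sigma^i_l}$ do the same. If $g$ traces all of these sequences, then the
sets $U^n_{g(n)}$ cover $\bigcup_iX_i$.
\end{proof}

\begin{rem}\label{slalom}
By Bartoszy\'nski's theorem \cite{BJ}, $\theta<\add(\cN)$ if, and only if, for
any $\theta$ functions $f\in\NN$ there are sets $\Phi(l)$ with $|\Phi(l)|\le l$
such that each of these functions satisfies $f(l)\in\Phi(l)$ for all but
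finitely many $l$.

Apply this to rich sequences, with $\Phi(l)$ consisting of $l$-rich blocks. As
$0+1+\dots+l<(l+1)^2$, the blocks in $\Phi(0),\Phi(1),\dots$ can be met one
after another, each at an unused argument. Thus $\add(\cN)\le\rb$, and Corollary
\ref{lower} includes the lower bound in \eqref{bounds}.
\end{rem}

\part{Consistency results}

\section{Tracing rich sequences generically}

Stronger conditions are smaller. For an iteration
$\langle\bP_\alpha,\dot\bQ_\alpha\rangle$, we write $G_\alpha$ for the generic
filter on $\bP_\alpha$. We use the standard fact that a finite support iteration
of ccc posets is ccc, and adds no new reals at limit stages of uncountable
cofinality.

\subsection{The poset}

\begin{definition}
Let $\cS=\{\langle\sigma^i_l:l\in\N\rangle:i\in I\}$ be a family of rich
sequences for $h$. The conditions of $\bQ(h,\cS)$ are the triples $(k,s,F)$
where $k\ge1$, $s$ is an $h$-block with $|s|\le k^2$, and $F\subseteq I$ has at
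most $k$ elements. We put $(k',s',F')\le(k,s,F)$ if $k'\ge k$, $s'\supseteq s$,
$F'\supseteq F$, and
\[
s'\text{ meets }\sigma^i_l\text{ whenever }i\in F\text{ and }k\le l<k'.
\]
\end{definition}

This is a partial order of cardinality at most $|I|+\aleph_0$.

\begin{lem}\label{generic}
$\bQ(h,\cS)$ adds a function which traces all members of $\cS$.
\end{lem}
\begin{proof}
Let $(k,s,F)$ be a condition, and let $j\in I$. For each $i\in F$ in turn, add
to $s$ one point of $\sigma^i_k$ whose argument is not yet in the domain. This
is possible since $|\sigma^i_k|\ge(k+1)^2>k^2+k$. The resulting block $s'$ gives
an extension $(k+1,s',F\cup\{j\})$.

Thus, for each $j$, the conditions with $j\in F$ and $k$ above any given bound
are dense. The union of the blocks in the generic filter therefore traces every
member of $\cS$. Extend it arbitrarily to a total function.
\end{proof}

\subsection{Almost centered posets}
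A subset of a poset is \emph{$r$-linked} if any $r$ or fewer of its elements
have a common extension in the poset. The following notion is a variant of the
linkedness properties of Kamo and Osuga \cite{KO}.

\begin{definition}
A poset $\bP$ is \emph{almost centered} if $\bP=\bigcup_{e\in\N}P_e$ where, for
each $e$ and all but finitely many $m$, the set $P_e$ is a union of at most $m$
sets which are $2^m$-linked.
\end{definition}

Every $\sigma$-centered poset is almost centered. Every almost centered poset is
$\sigma$-linked, and hence ccc. The next lemma is the reason for the definition
of richness.

\begin{lem}\label{almost}
$\bQ(h,\cS)$ is almost centered.
\end{lem}
\begin{proof}
Fix $k$ and $s$, and let $P$ be the set of conditions with these first two
coordinates. There are countably many such sets $P$. Let $m\ge1$ satisfy
$2^m\ge k^2$, and put $K=k2^m$. Then $K^2\le8^m$. We will partition $P$ into at
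most $m$ sets which are $2^m$-linked.

Consider the pairs $(i,l)$ with $i\in I$ and $k\le l<K$. Call such a pair
\emph{short} if $|\sigma^i_l|\le8^m$, and \emph{long} otherwise. Let
\[
Z=\{n:\nu(n)<m\}.
\]
This is a finite initial segment of $\N$, and at most $m$ blocks have domain
contained in $Z$. If $(i,l)$ is short and $n$ is the last element of the head of
$\sigma^i_l$, then $8^{\nu(n)}<|\sigma^i_l|\le8^m$. Thus the head of
$\sigma^i_l$ is contained in $Z$.

\textbf{Short pairs.} Let $p=(k,s,F)\in P$. Go through the short pairs $(i,l)$
with $i\in F$, in nondecreasing order of $l$. For each of them, add to $s$ one
point of $\sigma^i_l$ whose argument is in the head and is not yet in the
domain. Just before such a step the block has at most
\[
k^2+k(l-k)+(k-1)<(l+1)^2
\]
elements, so the step is possible. Let $t_p$ be the set of added points. It is a
block with domain contained in $Z$. Partition $P$ according to the value of
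$t_p$. There are at most $m$ classes.

\textbf{Long pairs.} Take at most $2^m$ conditions from one class, with common
value $t$. Let $F^*$ be the union of their third coordinates, so that
$|F^*|\le K$. The block $s\cup t$ meets $\sigma^i_l$ for every short pair with
$i\in F^*$, and $|t|$ is at most the number of these pairs.

Now go through the long pairs $(i,l)$ with $i\in F^*$. For each of them, add one
point of $\sigma^i_l$ whose argument is not yet in the domain. There are at most
$K(K-k)$ pairs with $i\in F^*$, short and long together. So the block never has
more than
\[
k^2+K(K-k)\le K^2\le8^m
\]
elements. Since $|\sigma^i_l|>8^m$ for a long pair, every step is possible. If
$s^*$ is the final block, then $(K,s^*,F^*)$ extends all of the given
conditions.
\end{proof}

\subsection{Keeping $\cov(\cN)$ small}
We use the preservation scheme of Judah and Shelah \cite{JS} and Brendle
\cite{Brendle}, and include the proof of the instance that we need.

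A \emph{slalom} is a function $\psi$ on the positive integers with
$\psi(m)\subseteq\{0,\dots,2^m-1\}$. It is \emph{narrow}, with \emph{exponent}
$d$, if $|\psi(m)|\le m^d$ for all $m$. It is \emph{wide} if
$|\psi(m)|=\lfloor2^{m/2}\rfloor$ for all $m$. A slalom $S$ \emph{catches}
$\psi$ if $\psi(m)\subseteq S(m)$ for infinitely many $m$.

\begin{definition}
Let $\kappa$ be regular and uncountable. A sequence
$\langle S_\xi:\xi<\kappa\rangle$ of wide slaloms is \emph{catching} if every
narrow slalom is caught by all but fewer than $\kappa$ of its terms.
\end{definition}

\begin{lem}\label{catching}
Adding $\kappa$ Cohen reals adds a catching sequence of length $\kappa$. If
there is such a sequence, then $\cov(\cN)\le\kappa$.
\end{lem}
\begin{proof}
View the Cohen reals as points in the compact space of wide slaloms. For each
$d$ we have $m^d\le\lfloor2^{m/2}\rfloor$ for all large $m$. So a Cohen generic
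wide slalom catches every narrow slalom of the model over which it is generic.
Each narrow slalom in the extension depends on only countably many of the Cohen
reals, and is therefore caught by all the others.

For the second assertion, give $\prod_{m\ge1}\{0,\dots,2^m-1\}$ the product of
the uniform measures. As $\sum_m2^{-m/2}<\infty$, each set
\[
\{y:y(m)\in S_\xi(m)\text{ for infinitely many }m\}
\]
is null. These sets cover the space, since $m\mapsto\{y(m)\}$ is a narrow
slalom.
\end{proof}

\begin{thm}\label{preserve}
A catching sequence $\langle S_\xi:\xi<\kappa\rangle$ remains catching after any
finite support iteration of ccc posets, each of which is forced to be almost
centered or of cardinality less than $\kappa$.
\end{thm}
\begin{proof}
We argue by induction on the length of the iteration.

\textbf{Successor steps.} Let $\bP$ be a single iterand, and let $\dot\psi$ be a
$\bP$-name for a narrow slalom with exponent $d$. It suffices to find a family
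$\Psi$ of fewer than $\kappa$ narrow slaloms with the following property.
\begin{quote}
$(\star)$ For each $p\in\bP$ there is $\psi\in\Psi$ such that, for all but
finitely many $m$, some extension of $p$ forces $\dot\psi(m)\subseteq\psi(m)$.
\end{quote}
Indeed, as $\kappa$ is regular, all but fewer than $\kappa$ of the $S_\xi$ catch
every member of $\Psi$. By $(\star)$ and density, each such $S_\xi$ is forced to
catch $\dot\psi$.

Assume that $|\bP|<\kappa$. For $p\in\bP$ and each $m$, let $\psi_p(m)$ be a
value of $\dot\psi(m)$ forced by some extension of $p$. Then
$\Psi=\{\psi_p:p\in\bP\}$ is as required.

Assume that the sets $P_e$ witness that $\bP$ is almost centered. Fix $e$, let
$m\ge2$ be large, and put $M=m^{d+2}$. The number of possible values of
$\dot\psi(m)$ is at most $(2^m+1)^{m^d}\le2^M$. Write $P_e$ as a union of at
most $M$ sets which are $2^M$-linked.

For each of these sets $L$, there is a possible value $v_L$ such that no member
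of $L$ forces $\dot\psi(m)\ne v_L$. Otherwise, at most $2^M$ members of $L$
would together exclude all possible values, and they have a common extension.
Let $\psi_e(m)$ be the union of the sets $v_L$. Then
$|\psi_e(m)|\le m^{2d+2}$. For the finitely many remaining $m$, put
$\psi_e(m)=\emptyset$. The family $\Psi=\{\psi_e:e\in\N\}$ satisfies $(\star)$.

\textbf{Limit steps.} Only limits $\delta$ of countable cofinality need an
argument. Suppose that a narrow slalom in $V[G_\delta]$ is not caught by
$\kappa$ many $S_\xi$. Fix a name $\dot\psi$ for it which is forced to be narrow
with a fixed exponent. For each of these $\xi$ there are $m_\xi$ and
$p_\xi\in G_\delta$ such that $p_\xi$ forces
$\dot\psi(m)\not\subseteq S_\xi(m)$ for all $m\ge m_\xi$. For some
$\alpha<\delta$, $\kappa$ many of the $p_\xi$ belong to $G_\alpha$.

Work in $V[G_\alpha]$. For each $m$, choose a condition in
$\bP_\delta/G_\alpha$ deciding $\dot\psi(m)$, and let $\psi'(m)$ be the decided
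value. These conditions are compatible with every member of $G_\alpha$. Hence
$S_\xi$ does not catch the narrow slalom $\psi'$ whenever $p_\xi\in G_\alpha$.
This contradicts the induction hypothesis.
\end{proof}

\section{Covering the Cantor space by few Rothberger sets}\label{upper}

Pawlikowski \cite{PawFS} showed that suitable finite support iterations of
posets with precaliber $\aleph_1$ make $\R$ a union of $\aleph_1$ strong measure
zero sets. We prove a version for Rothberger's property. As in his argument,
Cohen reals make the selections.

The additional difficulty is that a cover of a subset need not extend to a cover
of the whole compact space. We must therefore select from infinite families, and
later dominating reals can escape all such selections. To overcome this, we use
a selection only if its covers already cover the part of the set built so far.

\subsection{The setting}
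For a finite binary string $t$, let $[t]$ be the basic clopen subset of
$\Cantor$ that it determines. A \emph{code} is a function $u$ from $\N\times\N$
to the finite binary strings. It represents the families
$\{[u(n,a)]:a\in\N\}$, $n\in\N$.

Let $\lambda$ be regular and uncountable. Let
$\langle\bP_\alpha,\dot\bQ_\alpha:\alpha<\mu\rangle$ be a finite support
iteration of ccc posets, and let $A\subseteq\mu$. Assume the following.
\begin{enumerate}
\item[(a)] For each $\alpha$ there is a cardinal $\theta_\alpha<\lambda$ such
that $\dot\bQ_\alpha$ is forced to be a union of $\theta_\alpha$ centered sets.
\item[(b)] For $\alpha\in A$, the iterand is Cohen forcing with finite sequences
of natural numbers, adding $c_\alpha\in\NN$. An ordinal $\beta(\alpha)<\lambda$
and a $\bP_\alpha$-name $\dot u_\alpha$ for a code are attached to $\alpha$ in
the ground model.
\item[(c)] It is forced that for each code $u$ and each $\beta<\lambda$ there is
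$\alpha\in A$ with $\beta(\alpha)=\beta$ and $u_\alpha=u$.
\end{enumerate}

\begin{thm}\label{cover}
In $V[G_\mu]$, the Cantor space is a union of $\lambda$ Rothberger sets.
\end{thm}

The rest of this section proves Theorem \ref{cover}.

\subsection{The sets}
For $\alpha\in A$, let
\[
W_\alpha=\bigcup_{n\in\N}[u_\alpha(n,c_\alpha(n))].
\]
For $y\in\Cantor$, let $\rho(y)$ be the least $\gamma$ with $y\in V[G_\gamma]$.
We define sets $Y_\beta\subseteq\Cantor$, $\beta<\lambda$, and the notion of an
active stage, by simultaneous recursion.
\begin{itemize}
\item A stage $\alpha\in A$ is \emph{active} if, for every $n$, the family
$\{[u_\alpha(n,a)]:a\in\N\}$ covers $Y_{\beta(\alpha)}\cap V[G_\alpha]$.
\item $y\in Y_\beta$ if $y\in W_\alpha$ for all active stages $\alpha<\rho(y)$
with $\beta(\alpha)=\beta$.
\end{itemize}
Membership of a point of $V[G_\alpha]$ in $Y_\beta$ depends only on stages below
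$\alpha$. So the recursion is legitimate, and $G_\alpha$ determines both
$Y_\beta\cap V[G_\alpha]$ and whether $\alpha$ is active. Each $Y_\beta$
contains all points of the ground model.

\begin{lem}
Each $Y_\beta$ satisfies $\sone(\cO,\cO)$.
\end{lem}
\begin{proof}
Passing to refinements, we may assume that the given covers of $Y_\beta$ are
represented by a code $u$. By (c), there is $\alpha\in A$ with
$\beta(\alpha)=\beta$ and $u_\alpha=u$. This stage is active. We claim that
$Y_\beta\subseteq W_\alpha$.

Let $y\in Y_\beta$. If $\rho(y)>\alpha$, then $y\in W_\alpha$ by definition.
Otherwise $y\in V[G_\alpha]$, and for each $n$ there is $a$ with
$y\in[u(n,a)]$. As $c_\alpha$ is Cohen generic over $V[G_\alpha]$, we have again
$y\in W_\alpha$.
\end{proof}

\subsection{Their union}

\begin{lem}
Each $y\in\Cantor$ belongs to all but fewer than $\lambda$ of the sets
$Y_\beta$.
\end{lem}
\begin{proof}
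Suppose not. Let $\gamma\le\mu$ be least such that the assertion is not forced
for all points of $V[G_\gamma]$. Take a $\bP_\gamma$-name $\dot y$ for a point
which, below some condition, is a counterexample.

For $\lambda$ many $\beta$ there are then a stage $\alpha\in A\cap\gamma$ with
$\beta(\alpha)=\beta$, and a condition forcing that $\alpha$ is active and
$\dot y\notin W_\alpha$. Distinct values of $\beta$ give distinct stages. We may
therefore fix increasing stages $\alpha_i<\gamma$ and conditions $p_i$, for
$i<\lambda$, such that the ordinals $\beta(\alpha_i)$ are distinct and
\begin{equation}\label{escape}
p_i\Vdash\text{``$\alpha_i$ is active and $\dot y\notin W_{\alpha_i}$''}.
\end{equation}
Let $\delta=\sup_i\alpha_i$. Then $\delta\le\gamma$, and $\delta$ has cofinality
$\lambda$.

Fix names for enumerations of the centered sets in (a), using singletons at the
stages in $A$. Strengthen each $p_i$ so that, for every $\xi$ in its support,
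$p_i\rest\xi$ decides the index of a centered set containing $p_i(\xi)$. Such
conditions are dense, by the usual induction on the largest element of the
support. In particular, $p_i\rest\alpha_i$ decides $p_i(\alpha_i)$ to be some
finite sequence $r_i$.

As $\lambda$ is regular and each $\theta_\xi$ is less than $\lambda$, we may
thin out so that the supports form a $\Delta$-system and the decided indices
agree on its root. This has the following consequence.
\begin{quote}
$(\dagger)$ If $J\subseteq\lambda$ is finite and $q\in\bP_\delta$ extends
$p_i\rest\delta$ for all $i\in J$, then $q$ and the conditions $p_i$, $i\in J$,
have a common extension.
\end{quote}
Indeed, extend $q$ through the finitely many relevant coordinates
$\xi\ge\delta$, in increasing order. At a coordinate in the root, the values
$p_i(\xi)$ are forced to lie in one centered set. Any other coordinate is in the
support of at most one $p_i$.

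Let $\dot I$ name the set $\{i<\lambda:p_i\rest\delta\in G_\delta\}$. Some
$q_0\in\bP_\delta$ forces that $|\dot I|=\lambda$. Otherwise, by the ccc,
$\dot I$ would be forced to be a subset of a fixed $j<\lambda$, whereas
$p_j\rest\delta$ forces $j\in\dot I$. We claim that
\begin{equation}\label{covered}
q_0\Vdash\Cantor\cap V[G_\delta]\subseteq\bigcup_{i\in\dot I}W_{\alpha_i}.
\end{equation}

Let $q\le q_0$ be in $\bP_\delta$, and let $\dot z$ be a $\bP_\delta$-name for a
point. As $\delta$ has uncountable cofinality, we may strengthen $q$ and assume
that, for some $\alpha<\delta$, we have $q\in\bP_\alpha$ and $\dot z$ is a
$\bP_\alpha$-name. Since $\alpha<\gamma$, the minimality of $\gamma$ and the ccc
give $\beta^*<\lambda$ such that $\dot z\in Y_\beta$ is forced for all
$\beta\ge\beta^*$.

All but fewer than $\lambda$ indices $i$ satisfy $\alpha_i\ge\alpha$ and
$\beta(\alpha_i)\ge\beta^*$. As $q$ forces $|\dot I|=\lambda$, there is such an
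$i$ for which $p_i\rest\delta$ is compatible with $q$. Let
$q'\in\bP_{\alpha_i}$ extend both $q$ and $p_i\rest\alpha_i$.

Whether $\alpha_i$ is active is determined by $G_{\alpha_i}$. So, by
\eqref{escape}, $q'$ forces that it is active. Also, $q'$ forces that
$\dot z\in Y_{\beta(\alpha_i)}\cap V[G_{\alpha_i}]$. Let $n$ be the length of
$r_i$. Then there are $a\in\N$ and $q''\le q'$ in $\bP_{\alpha_i}$ such that
\[
q''\Vdash\dot z\in[\dot u_{\alpha_i}(n,a)].
\]
Consider the condition in $\bP_\delta$ which equals $q''$ below $\alpha_i$,
equals $r_i{}^\frown\langle a\rangle$ at $\alpha_i$, and agrees with $p_i$
between $\alpha_i$ and $\delta$. It extends $q$ and $p_i\rest\delta$, and it
forces $\dot z\in W_{\alpha_i}$. This proves \eqref{covered}.

Apply compactness in $V[G_\delta]$, where $q_0\in G_\delta$. Finitely many of
the basic clopen sets making up the sets $W_{\alpha_i}$, $i\in I$, cover the
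Cantor space. Such a finite cover remains a cover in every extension. Hence
there are a finite $J\subseteq\lambda$ and $q\in\bP_\delta$, extending
$p_i\rest\delta$ for all $i\in J$, such that $q$ forces that the sets
$W_{\alpha_i}$, $i\in J$, cover the Cantor space of $V[G_\mu]$.

By $(\dagger)$ and \eqref{escape}, some extension of $q$ forces that $\dot y$
lies in none of these sets. This is a contradiction.
\end{proof}

The last two lemmas prove Theorem \ref{cover}.

\section{The additivity problem}

\subsection{The model}

\begin{proof}[Proof of Theorem \ref{main}]
First add $\kappa$ Cohen reals. This preserves $\mu^{<\mu}=\mu$ and, by Lemma
\ref{catching}, adds a catching sequence of length $\kappa$. Over the resulting
model, perform a finite support iteration of length $\mu$ with iterands of four
kinds.
\begin{enumerate}
\item[(i)] Cohen forcing, with an ordinal $\beta<\lambda$ and a code attached as
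in Section \ref{upper}.
\item[(ii)] The usual $\sigma$-centered poset adding a pseudo-intersection to a
given centered family of fewer than $\mu$ infinite subsets of $\N$.
\item[(iii)] $\bQ(h,\cS)$, where $|\cS|<\lambda$.
\item[(iv)] The localization poset restricted to a given family of fewer than
$\kappa$ functions. It is ccc, has cardinality less than $\kappa$, and adds sets
$\Phi(l)$ as in Remark \ref{slalom} for that family.
\end{enumerate}
The iteration is ccc, and its initial segments have dense subsets of cardinality
at most $\mu$. Every family of fewer than $\mu$ reals in the final model belongs
to an intermediate model. As $\mu^{<\mu}=\mu$, standard bookkeeping arranges
that every instance of (i)--(iv) in the final model is treated at some stage.

In the final model $\fc\le\mu$, and (ii) gives $\fp\ge\mu$. Thus
$\fp=\fb=\fc=\mu$.

By (iv), $\add(\cN)\ge\kappa$. The iterands of kinds (i)--(iii) are almost
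centered, by Lemma \ref{almost}, and those of kind (iv) have cardinality less
than $\kappa$. By Theorem \ref{preserve} and Lemma \ref{catching},
$\cov(\cN)\le\kappa$. Hence $\add(\cN)=\cov(\cN)=\kappa$.

By (iii) and Lemma \ref{generic}, $\rb\ge\lambda$. By Corollary \ref{lower} and
Proposition \ref{smz}, both $\add(\sone(\cO,\cO))$ and $\add(\SN)$ are at least
$\lambda$.

Finally, every iterand is $\sigma$-centered or has cardinality less than
$\lambda$. In the latter case, the ccc and the regularity of $\lambda$ give a
bound below $\lambda$ in the ground model. So the hypotheses of Section
\ref{upper} hold, and the Cantor space is a union of $\lambda$ Rothberger sets.
Continuous images of Rothberger sets are Rothberger, so the same is true of each
compact interval, and hence of $\R$. As $\R$ does not have strong measure zero,
both additivity numbers are equal to $\lambda$.
\end{proof}

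\subsection{Consequences}
Start with a model of GCH, and take $\kappa=\aleph_1$, $\lambda=\aleph_2$ and
$\mu=\aleph_3$. Since $\fp\le\add(\cM)$, we obtain the following solution of
Problem \ref{mainprob}.

\begin{cor}
It is consistent that
\[
\add(\cN)=\cov(\cN)<\add(\sone(\cO,\cO))<\add(\cM)=\fc.
\]
In particular, it is consistent that the additivity of Rothberger's property
differs from all cardinals in Cicho\'n's diagram.
\end{cor}

By Corollary \ref{lower}, the same model settles the Borel version of the
problem.

\begin{cor}
It is consistent that $\add(\cN)<\add(\sone(\cB,\cB))$.
\end{cor}

In ZFC, $\add(\sone(\Tau,\Gamma))=\ft$ \cite{tower,AddQuad}. Now take
$\kappa=\lambda=\aleph_1<\mu$. Then the Cantor space, which does not satisfy
$\sone(\Gamma,\cO)$, is a union of $\aleph_1$ Rothberger sets. Recall that
$\fp=\fc$ is equivalent to Martin's Axiom for $\sigma$-centered posets.

\begin{cor}
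It is consistent with $\aleph_1<\fp=\fc$ that every class between
$\sone(\cO,\cO)$ and $\sone(\Gamma,\cO)$, inclusive, fails to be closed under
unions of $\aleph_1$ sets. In particular, $\add(\sone(\Tau,\cO))<\ft$ is
consistent.
\end{cor}

\subsection{Remaining problems}
Theorem \ref{cover} has no direct Borel analogue when $\lambda<\fb$, since a
union of fewer than $\fb$ sets satisfying $\sone(\cB,\cB)$ satisfies
$\sfin(\cB,\cB)$, and the Cantor space does not.

\begin{prob}
Is it consistent that $\add(\sone(\cB,\cB))<\add(\cM)$?
\end{prob}

The covers in Lemma \ref{translate} need not be $\tau$-covers, even when the
original ones are.

\begin{prob}
Is $\min\{\fb,\rb\}\le\add(\sone(\Tau,\cO))$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BJborel}
T.\ Bartoszy\'nski and H.\ Judah, \emph{Borel images of sets of reals}, Real
Analysis Exchange \textbf{20} (1994/95), 536--558.

\bibitem{BJ}
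T.\ Bartoszy\'nski and H.\ Judah, \textbf{Set Theory: On the Structure of the
Real Line}, A K Peters, 1995.

\bibitem{Blass}
A.\ Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in:
\textbf{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem{Brendle}
J.\ Brendle, \emph{Larger cardinals in Cicho\'n's diagram}, Journal of Symbolic
Logic \textbf{56} (1991), 795--810.

\bibitem{BCM}
J.\ Brendle, M.\ A.\ Cardona, and D.\ A.\ Mej\'ia, \emph{Separating cardinal
characteristics of the strong measure zero ideal}, Journal of Mathematical Logic
(2025), 2550012.

\bibitem{Carlson}
T.\ J.\ Carlson, \emph{Strong measure zero and strongly meager sets},
Proceedings of the American Mathematical Society \textbf{118} (1993), 577--586.

\bibitem{FM}
D.\ H.\ Fremlin and A.\ W.\ Miller, \emph{On some properties of Hurewicz,
Menger, and Rothberger}, Fundamenta Mathematicae \textbf{129} (1988), 17--33.

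\bibitem{GJS}
M.\ Goldstern, H.\ Judah, and S.\ Shelah, \emph{Strong measure zero sets without
Cohen reals}, Journal of Symbolic Logic \textbf{58} (1993), 1323--1341.

\bibitem{JS}
H.\ Judah and S.\ Shelah, \emph{The Kunen--Miller chart (Lebesgue measure, the
Baire property, Laver reals and preservation theorems for forcing)}, Journal of
Symbolic Logic \textbf{55} (1990), 909--927.

\bibitem{coc2}
W.\ Just, A.\ W.\ Miller, M.\ Scheepers, and P.\ J.\ Szeptycki, \emph{The
combinatorics of open covers II}, Topology and its Applications \textbf{73}
(1996), 241--266.

\bibitem{KO}
S.\ Kamo and N.\ Osuga, \emph{Many different covering numbers of Yorioka
ideals}, Archive for Mathematical Logic \textbf{53} (2014), 43--56.

\bibitem{PawFS}
J.\ Pawlikowski, \emph{Finite support iteration and strong measure zero sets},
Journal of Symbolic Logic \textbf{55} (1990), 674--677.

\bibitem{PawGame}
J.\ Pawlikowski, \emph{Undetermined sets of point-open games}, Fundamenta
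Mathematicae \textbf{144} (1994), 279--285.

\bibitem{tower}
B.\ Tsaban, \emph{Selection principles and the Minimal Tower problem}, Note di
Matematica \textbf{22} (2003), 53--81.

\bibitem{AddQuad}
B.\ Tsaban, \emph{Additivity numbers of covering properties}, in:
\textbf{Selection Principles and Covering Properties in Topology}, Quaderni di
Matematica \textbf{18} (2006), 245--282.

\bibitem{OPIT}
B.\ Tsaban, \emph{Selection principles and special sets of reals}, in:
\textbf{Open Problems in Topology II}, Elsevier, 2007, 91--108.

\bibitem{TZ}
B.\ Tsaban and L.\ Zdomskyy, \emph{Additivity of the Gerlits--Nagy property and
concentrated sets}, Proceedings of the American Mathematical Society
\textbf{142} (2014), 2881--2890.

\end{thebibliography}
\end{document}
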